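\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[Invariant measures for exponential maps without inducing]
{Absolutely continuous invariant measures for exponential maps,
without inducing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Swiatek{{\'S}wi{\c{a}}tek}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{abstract}
  Dobbs and Skorulski proved that certain exponential maps with bounded
  singular orbit, among them $z\mapsto 2\pi i e^z$, preserve a
  $\sigma$-finite absolutely continuous measure but no finite one. We
  deduce both statements from a single Harnack inequality for the
  push-forwards of an explicit measure.
\end{abstract}

\maketitle

The purpose of this note is to give a short, self-contained proof of the
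following theorem of Dobbs and Skorulski \cite{DS}.

\begin{thm}\label{thm:main}
  Let $f(z)=\lambda e^z$, $\lambda\in\C\setminus\{0\}$, and let $P$ be
  the closure in $\C$ of $\{f^n(0):n\geq0\}$. Assume that the Julia set
  of $f$ is $\C$, that $P$ is bounded, and that
  \begin{equation}\label{eq:hyp}
    m\bigl(\{z\in\C:\omega(z)\not\subset P\cup\{\infty\}\}\bigr)>0 .
  \end{equation}
  Then $f$ preserves a $\sigma$-finite measure equivalent to $m$, and it
  preserves no probability measure absolutely continuous with respect to
  $m$.
\end{thm}

Here $m$ is Lebesgue measure and $\omega(z)$ is the set of subsequential
limits of the orbit of $z$ in the Riemann sphere.

The proof in \cite{DS} builds a nice set in the manner of Rivera-Letelier
and applies Bock's theorem \cite{Bock} and the Folklore Theorem to the
first return map. This bounds an invariant density from below. Area
estimates for arbitrarily long excursions to the right, as in
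\cite{McM}, then show that the return time is not integrable, which
contradicts Kac's Lemma. Kotus and \Swiatek\ \cite{KS} proved
non-existence independently. They bound the density by an approximation
argument instead of a nice set, but they too use Bock's theorem and long
excursions. They do not assume \eqref{eq:hyp}, and quote from \cite{GKS}
that $m(P)=0$. Our proof of non-existence needs \eqref{eq:hyp} only to
obtain $m(P)=0$, so the same quotation yields their statement as well. The
$\sigma$-finite measure was first found by Kotus and Urba\'nski
\cite{KU}; a general construction by nice sets is given in \cite{Dobbs}.

We make no estimate of an unknown invariant density. We push forward one
explicit probability measure and show that its densities $\rho_n$ satisfy
a Harnack inequality on all of $\C\setminus P$, uniformly in $n$. Moving
a distance $t$ to the right therefore costs only a power of $t$. On the
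other hand, a suitable unit disc at that distance cannot return to itself
for a time of order $e^t$. As the total mass is one, the $\rho_n$ tend to
zero on average, and this excludes an invariant probability. The same
inequality shows that $m(P)=0$ and produces the $\sigma$-finite measure.
Nice sets, induced maps, ergodicity and the estimates for long excursions
are not needed.

Several ingredients are borrowed. That points near $0$ are slow to leave
$P$ is used in both \cite{DS} and \cite{KS}, and the mechanism goes back
to Benedicks and Misiurewicz \cite{BM}. Periodicity is used to bound the
size of pullbacks in \cite{DS}, and sums over inverse branches are
compared on a fixed disc in \cite{KS}. For meromorphic maps, Dobbs
\cite{Dobbs} plays slow escape against a polynomial lower bound for the
invariant density near infinity; there the bound comes from a pole.
Building a $\sigma$-finite measure from normalised sums of push-forwards
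is the method of Martens \cite{Martens}. The measure-theoretic steps are
classical (see \cite{HK} and \cite[Chapter~3]{Krengel}), and we include
their proofs.

From the theory of univalent functions we need the theorems of Koebe and
Bieberbach \cite[Chapter~2]{Duren}: if $g$ is univalent on the disc
$B(\zeta,r)$, then its image contains $B(g(\zeta),r|g'(\zeta)|/4)$, and
$|g''(\zeta)/g'(\zeta)|\leq 4/r$.

\medskip

From now on $f$ is as in Theorem~\ref{thm:main}. Put
$\Omega:=\C\setminus P$ and $d(z):=\dist(z,P)$. Since $f(P)\subset P$, we
have $f^{-1}(\Omega)\subset\Omega$. The set $\Omega$ is connected. Indeed,
a bounded component would have its boundary in $P$, so the iterates of $f$
would be uniformly bounded on it by the maximum principle, and it would
lie in the Fatou set.

For a Borel function $u\geq0$ let
$Lu(z):=\sum_{f(w)=z}u(w)|f'(w)|^{-2}$. By change of variables,
\begin{equation}\label{eq:cov}
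  \int_E L^nu\,dm=\int_{f^{-n}(E)}u\,dm
\end{equation}
for every Borel set $E$. Let $\nu$ be the probability measure with density
$\rho_0(z):=e^{-|z|}/2\pi$. Then $f^n_*\nu$ has density
$\rho_n:=L^n\rho_0$.

\begin{lem}\label{lem:harnack}
  If a piecewise smooth path $\gamma$ joins $z$ to $z'$ in $\Omega$, then
  for all $n\geq1$,
  \[
    \rho_n(z)\leq\rho_n(z')
    \exp\Bigl(21\int_\gamma\frac{|d\zeta|}{d(\zeta)}\Bigr).
  \]
\end{lem}

\begin{proof}
  Let $\zeta\in\Omega$. No iterated preimage of $B(\zeta,d(\zeta))$
  contains $0$. Taking logarithms repeatedly, we see that every inverse
  branch $g$ of $f^n$ is defined and univalent on this whole disc. The map
  $f$ is injective on the image of $g$ and has period $2\pi i$, so this
  image contains no disc of radius greater than $\pi$. The theorems of
  Koebe and Bieberbach give
  \[
    |g'(\zeta)|+2\left|\frac{g''(\zeta)}{g'(\zeta)}\right|
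    \leq\frac{4\pi+8}{d(\zeta)}\leq\frac{21}{d(\zeta)} .
  \]
  Now $2\pi\rho_n=\sum_g\exp(-|g|+2\log|g'|)$. As a branch $g$ is
  continued along $\gamma$, the corresponding exponent changes at rate at
  most $21/d$ with respect to arc length. Continuation matches the
  branches at $z$ bijectively with those at $z'$, so the inequality holds
  term by term.
\end{proof}

Choose $D>0$ with $P\subset B(0,D)$ and $\theta\in\R$ with
$\lambda e^{i\theta}=-|\lambda|$. For $t\geq1$ let $z_t:=D+t+i\theta$, and
set
\[
  a_n:=\rho_n(z_1)>0,\qquad A_N:=a_1+\dots+a_N .
\]
As $\Omega$ is open and connected, Lemma~\ref{lem:harnack} provides for
each compact $K\subset\Omega$ a constant $C_K$ such that
\begin{equation}\label{eq:compare}
  C_K^{-1}a_n\leq\rho_n\leq C_Ka_n\quad\text{on $K$, for all $n\geq1$.}
\end{equation}
Taking for $K$ a closed disc and using $\int\rho_n\,dm=1$, we see that
$\sup_na_n<\infty$.

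\begin{lem}\label{lem:slow}
  For all large $N$ we have $A_N\leq(2e\log N)^{21}$. In particular,
  $\liminf_{n\to\infty}a_n=0$.
\end{lem}

\begin{proof}
  Let $N\geq3$, $t:=2\log N$ and $B:=B(z_t,1)$, so that $\re z>D+1$ on
  $B$. If $z=z_t+w\in B$, then $f(z)=-|\lambda|e^DN^2e^w$, and hence
  \[
    \re f(z)\leq-cN^2,\qquad\text{where } c:=|\lambda|e^{D-1}\cos1>0 .
  \]
  Let $M>1$ be a bound for $|f'|$ on $B(0,D+1)$. If $N$ is large, then
  $|f^2(z)|\leq|\lambda|e^{-cN^2}<M^{-N}$, and by induction
  \[
    |f^{k+2}(z)-f^k(0)|<M^{k-N}\leq1\qquad(0\leq k\leq N).
  \]
  Thus $f(z),\dots,f^N(z)$ have real part less than $D+1$, and none of
  them lies in $B$. It follows that $f^{-1}(B),\dots,f^{-N}(B)$ are
  pairwise disjoint.

  Join $z_1$ to $z_t$, and $z_t$ to a given point of $B$, by straight
  segments. We have $d(z_s)\geq s$ on the first and $d\geq1$ on the
  second, so the integral in Lemma~\ref{lem:harnack} is at most
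  $\log t+1$. Hence $\rho_n\geq(et)^{-21}a_n$ on $B$, and
  \[
    1\geq\sum_{n=1}^N\nu(f^{-n}(B))=\sum_{n=1}^N\int_B\rho_n\,dm
    \geq\pi(et)^{-21}A_N . \qedhere
  \]
\end{proof}

\begin{lem}\label{lem:rec}
  We have $A_N\to\infty$ and $m(P)=0$. If $K\subset\Omega$ is compact,
  then almost every point of $K$ returns to $K$ infinitely often.
\end{lem}

\begin{proof}
  Suppose that $\sum a_n<\infty$. By \eqref{eq:compare},
  $\sum\nu(f^{-n}(K))<\infty$ for every compact $K\subset\Omega$, so by
  the Borel--Cantelli Lemma almost every orbit visits $K$ only finitely
  often. Exhausting $\Omega$ by compact sets, we contradict
  \eqref{eq:hyp}. Thus $A_N\to\infty$, and by \eqref{eq:compare},
  $\sum\rho_n=\infty$ everywhere on $\Omega$.

  Let $W\subset\Omega$ be a Borel set no point of which returns to $W$.
  The sets $f^{-n}(W)$ are pairwise disjoint, so
  $\int_W\sum\rho_n\,dm\leq1$, which forces $m(W)=0$.

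  For a large integer $k$, the set $P+2\pi ik$ lies in $\Omega$. It is
  mapped into $P$ and so never returns. Hence $m(P)=m(P+2\pi ik)=0$.
  Likewise, the set $W$ of points of $K$ which never return to $K$ is
  null. Points of $K$ which return only finitely often lie in
  $\bigcup_{n\geq0}f^{-n}(W)$, which is null by \eqref{eq:cov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\mu$ be a finite, absolutely continuous, invariant measure and let
  $K\subset\Omega$ be compact. By \eqref{eq:compare} and
  Lemma~\ref{lem:slow},
  \[
    \nu(f^{-n}(K))\leq C_K\,m(K)\,a_n\longrightarrow0
  \]
  along a subsequence. Since $\mu$ is finite and $\mu\ll\nu$, also
  $\mu(K)=\mu(f^{-n}(K))\to0$ along this subsequence. Thus
  $\mu(\Omega)=0$. By Lemma~\ref{lem:rec}, $\mu(P)=0$ too, so $\mu$ is not
  a probability measure.

  To construct the $\sigma$-finite measure, set $h:=0$ on $P$ and
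  \[
    h:=\liminf_{N\to\infty}\frac{\rho_1+\dots+\rho_N}{A_N}
    \quad\text{on }\Omega .
  \]
  By \eqref{eq:compare}, $C_K^{-1}\leq h\leq C_K$ on each compact
  $K\subset\Omega$. As $m(P)=0$, the measure $h\,dm$ is $\sigma$-finite
  and equivalent to $m$. By \eqref{eq:cov}, it remains to show that $Lh=h$
  almost everywhere on $\Omega$.

  The sequence $(\rho_n)$ is bounded at each point of $\Omega$, while
  $A_N\to\infty$. So Fatou's Lemma, applied to the sum defining $L$, gives
  \[
    Lh\leq\liminf_{N\to\infty}\frac{\rho_2+\dots+\rho_{N+1}}{A_N}=h
    \quad\text{on }\Omega .
  \]
  Put $u:=h-Lh\geq0$ on $\Omega$ and $u:=0$ on $P$. Since
  $f^{-1}(\Omega)\subset\Omega$, we may iterate $h=u+Lh$ to get
  $\sum_{n\geq0}L^nu\leq h$ on $\Omega$. For compact $K\subset\Omega$ it
  follows from \eqref{eq:cov} that
  \[
    \int u(z)\,\#\{n\geq0:f^n(z)\in K\}\,dm(z)
    =\int_K\sum_{n\geq0}L^nu\,dm\leq\int_Kh\,dm<\infty .
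  \]
  By Lemma~\ref{lem:rec}, the number of visits is infinite for almost
  every $z\in K$. Therefore $u=0$ almost everywhere on $K$, and hence on
  $\Omega$.
\end{proof}

\end{document}
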